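\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\head}[2]{\medskip\noindent{\bf #1} #2\par\smallskip\noindent}
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Devil's staircase for an arbitrary nearest-neighbor interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ground states of one-dimensional lattice gases whose interaction energy at distance 1 is an arbitrary real number, and which from distance 2 on are repulsive and decay fast enough. The admissible tails include $\lambda^r r^{-\sigma}$ with $\sigma\ge0$ and $0<\lambda<(\sqrt5-1)/2$. We show that for given densities of particles and of molecules (maximal runs of particles) exactly one state has the least energy. This state is explicit and does not depend on the interaction. Among completely monotone tails, the golden-mean threshold for this result is sharp. We deduce the phase diagram for all couplings and all chemical potentials. It contains the $n$-molecule most homogeneous phases for every $n$, and a two-parameter family of phases with molecules of two sizes. For every coupling, the plateaus of the density fill the axis of chemical potentials up to a set of Hausdorff dimension zero. The staircase can have jumps, and it can have plateaus on which the ground state is quasiperiodic. For general convex tails we also weaken the known condition for 2-molecule ground states.
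\end{abstract}

Atoms adsorbed on a crystal face interact through the deformation of the substrate. These forces have a long range, and at short distances they are often far from convex. When the energy is a sum of contributions from the rows and the columns of a square lattice, the search for ordered structures of the adsorbate becomes a one-dimensional problem \cite{jm1}. The same problem arises for Rydberg-dressed atoms \cite{lan1} and for Ising chains with competing interactions in a magnetic field \cite{gll1}. We solve it here for a class of rapidly decaying repulsions, with no restriction on the nearest-neighbor energy or on the density.

Let $s_i\in\{0,1\}$ be the occupation of the site $i\in\Z$. The formal Hamiltonian is
\begin{equation}
H=\sum_{i<j}V(j-i)\,s_is_j ,\qquad \sum_{r\ge1}|V(r)|<\infty .
\end{equation}
A {\em state} is a translation-invariant probability measure on configurations. It has a particle density $\rho=\langle s_0\rangle$ and an energy density $e=\sum_{r\ge1} V(r)\langle s_0s_r\rangle$. A {\em ground state} at the chemical potential $\mu$ minimizes $e-\mu\rho$, and a ground state at the density $\rho$ minimizes $e$ among states of that density. By convexity, for $0<\rho<1$ a ground state of the second kind is also one of the first kind. A maximal run of $n$ particles is an {\em $n$-molecule} (an {\em atom} if $n=1$), and a maximal run of empty sites is a {\em gap}. The density of molecules is $\nu=\langle s_0(1-s_1)\rangle$.

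For positive and strictly convex $V$, the ground states were found by Hubbard \cite{hub} and by Pokrovsky and Uimin \cite{pu}. They are the {\em most homogeneous configurations}: for each $j$, the distance between $j$-th neighbors takes at most two consecutive values. The function $\rho(\mu)$ is then a complete devil's staircase \cite{bb,aub}; see \cite{sx} for a recent account.

Much less is known when convexity fails at distance 1. J\c{e}drzejewski and Mi\c{e}kisz \cite{jm1,jm2} treated $\rho\le1/2$, with $V(1)$ in a window ending at zero and $V(2)$ large compared with $W=\sum_{r\ge3}V(r)$. They obtained most homogeneous configurations of 2-molecules. For power-law tails, Lan et al.\ \cite{lan1,lan2} found further molecular staircases by numerical minimization and effective models. Giuliani, Lebowitz and Lieb \cite{gll1} used reflection positivity to treat every ferromagnetic coupling in zero magnetic field, where molecules and gaps have equal lengths. They asked what happens in a field. They later solved the continuum version of that problem \cite{gll2}, in which the ground states are simply periodic and there is no staircase.

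Our hypothesis concerns only the tail of $V$. Let $(Tf)(r)=f(r+1)$ and $Q=1-T-T^2$. We assume that
\begin{equation}
V(r)\ge0,\qquad QV(r)\ge0,\qquad Q^2V(r)>0\qquad\text{for all } r\ge2 .
\tag{F}
\end{equation}
With $1-T$ in place of $Q$, this would be ordinary strict convexity. Condition (F) holds for $V(r)=\lambda^r$ with
\[
0<\lambda<\gamma=(\sqrt5-1)/2 .
\]
It therefore holds for mixtures of such exponentials, among them $\lambda^rr^{-\sigma}$ with $\sigma\ge0$. Since $Q^2=1-2T-T^2+2T^3+T^4$, it also holds whenever $0<V(r+1)\le\frac25V(r)$ for $r\ge2$. Under (F), both $V$ and $QV$ are positive and decreasing for $r\ge2$. Moreover $V(r+2)\le V(r)/2$, so $V(r)=O(2^{-r/2})$.

We now describe the states that will turn out to be the ground states. Consider a configuration whose molecules occupy the intervals $[x_{2i},x_{2i+1})$, $i\in\Z$. We call the points $x_k$ {\em walls} and put $d_k=x_k-x_{k-1}$. Thus $d_k$ is the length of a molecule for odd $k$ and of a gap for even $k$. Define
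\begin{equation}\label{y}
y_0=0,\qquad y_k-y_{k-1}=(-1)^{k-1}d_k .
\end{equation}
For $k>0$, $y_k$ is the excess of particles over empty sites between $x_0$ and $x_k$.

Take a state that gives no weight to the empty and the full configuration, and condition it on $x_0=0$. This yields a random sequence $(d_k)$ whose law is invariant under $k\mapsto k+2$. Its mean lengths are $\E d_1=\rho/\nu$ and $\E d_2=(1-\rho)/\nu$. Conversely, every such law with finite means comes from exactly one such state (the Palm correspondence).

For real $a,b\ge1$ put
\begin{equation}\label{ybar}
\bar y_{2i}=i(a-b),\qquad \bar y_{2i+1}=i(a-b)+a,\qquad
y_k=\lfloor \bar y_k+\theta\rfloor ,
\end{equation}
with $\theta$ uniformly distributed in $[0,1)$. The resulting molecules have lengths $\lfloor a\rfloor$ or $\lceil a\rceil$, with mean $a$. The gaps have lengths $\lfloor b\rfloor$ or $\lceil b\rceil$, with mean $b$. The shift $k\mapsto k+2$ rotates $\theta$ by $a-b$, so (\ref{ybar}) defines a state. We denote it by $P_{a,b}$. It has $\rho=a/(a+b)$ and $\nu=1/(a+b)$.

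If $a-b$ is irrational, then $P_{a,b}$ is ergodic and quasiperiodic. Suppose that $a-b=p/q$ in lowest terms. If $qa\in\Z$, we call $(a,b)$ {\em commensurate}. Then $y$ depends only on $\lfloor q\theta\rfloor$, and $P_{a,b}$ is carried by the translates of one periodic configuration. If $qa\notin\Z$, we split $\theta$ according to the fractional part of $q\theta$. This shows that $P_{a,b}$ is a mixture of the states at the two nearest commensurate points with the same $a-b$.

\head{Example 1}{}
If $a=n$ is an integer, then $x_{2i+2j}-x_{2i}=2jn-(y_{2i+2j}-y_{2i})$ takes at most two consecutive values. So $P_{n,b}$ is the $n$-molecule most homogeneous state; the cases $n=1$ and $n=2$ are those of \cite{hub,pu} and \cite{jm1}. The periodic states $P_{3/2,\,2}$ and $P_{4/3,\,5/3}$ have the elementary cells
\[
[\bullet\circ\circ\bullet\bullet\circ\circ]\qquad\text{and}\qquad
[\bullet\circ\circ\bullet\bullet\circ\circ\bullet\circ],
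\]
where $\bullet$ is a particle and $\circ$ an empty site.

\medskip
We shall prove that, under (F), $P_{a,b}$ is the only state of least energy with its values of $\rho$ and $\nu$. The next example shows that the threshold $\gamma$ cannot be raised.

\head{Example 2}{}
Let the tail be completely monotone: $V(r)=\int_{(0,1)}\lambda^r\,w(d\lambda)$ for $r\ge2$, with a positive measure $w$. Suppose that $w$ gives positive weight to $(\gamma,1)$, as it does for every power law. For an integer $B\ge2$, the cell of $P_{4/3,B}$ consists of two atoms and a 2-molecule, separated by gaps of length $B$. In each cell, move one atom by one site towards the other. This preserves $\rho$ and $\nu$, and changes the energy per cell by
\[
\int\frac{(1-\lambda)\lambda^B}{1-\lambda^{3B+4}}\;g_B(\lambda)\,w(d\lambda),\qquad
g_B(\lambda)=1-\lambda-\lambda^2+\lambda^{B+1}(1+\lambda-\lambda^2).
\]
Choose $\gamma<\lambda_1<\lambda_2<\lambda_3<1$ with $w([\lambda_2,\lambda_3])>0$. The functions $g_B$ decrease with $B$, and $g_4(1)=0$, $g_4'(1)=1$. Hence $g_B\le0$ on $[\lambda_1,1)$ for large $B$. The interval $(0,\lambda_1)$ contributes at most $O(\lambda_1^B)$. The interval $[\lambda_2,\lambda_3]$ contributes at most $-C\lambda_2^B$ with $C>0$. So for large $B$ the energy decreases, and $P_{4/3,B}$ is not optimal.

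If instead $w$ is carried by $(0,\gamma]$ and gives positive weight to $(0,\gamma)$, then (F) holds. Apart from multiples of $\gamma^r$, condition (F) is thus necessary and sufficient for Theorem 1 below among nonzero completely monotone tails.

\medskip
From here until Theorem 3 we assume (F). As in the continuum problem \cite{gll2}, we first fix the number of walls. Put
\[
\Phi(r)=\sum_{t>r}(t-r)V(t),\qquad S=\sum_{r\ge1}V(r),\qquad c=\Phi(0)=\sum_{r\ge1}rV(r).
\]
For $r\ge1$, the function $\Phi$ is positive, decreasing, $O(2^{-r/2})$, and independent of $V(1)$. It satisfies $(T-1)^2\Phi(r)=V(r+1)$. Summing twice, we find that an $n$-molecule has the internal energy $nS-c+\Phi(n)$. Likewise, two molecules $[x_0,x_1)$ and $[x_2,x_3)$ interact with the energy
\[
\Phi(x_2-x_1)-\Phi(x_2-x_0)-\Phi(x_3-x_1)+\Phi(x_3-x_0).
\]
Therefore, for a state with no weight on the empty and the full configuration,
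\begin{equation}\label{en}
e=S\rho-c\nu+\nu\,\overline U,\qquad
\overline U=\E\sum_{k=0,1}\ \sum_{l>k}(-1)^{l-k+1}\Phi(x_l-x_k).
\end{equation}
The empty and the full state both have $e=S\rho$ and $\nu=0$. We denote by $u(a,b)$ the value of $\overline U$ in the state $P_{a,b}$.

Call a real vector $y=(y_0,\dots,y_N)$ {\em admissible} if all the lengths $d_k=(-1)^{k-1}(y_k-y_{k-1})$ are at least 1. Here we do not require $y_0=0$. For an admissible integer vector, let
\[
U_N(y)=\sum_{0\le k<l\le N}(-1)^{l-k+1}\Phi(x_l-x_k),\qquad x_l-x_k=d_{k+1}+\dots+d_l .
\]
Then $\overline U=\lim_{N\to\infty}(2/N)\,\E\,U_N(y)$. The signs in $U_N$ alternate, so Hubbard's termwise convexity argument is not available. The main new observation is that in the variables $y$ all mixed second differences of $U_N$ have the same sign. Let $\delta_i$ denote the unit vectors.

\head{Lemma 1}{(Exchange inequality)}
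Let $i<j$, and let the integer vectors $y$, $y+\delta_i$, $y+\delta_j$, $y+\delta_i+\delta_j$ be admissible. Let $r$ be the smallest of the four corresponding values of $x_j-x_i$. Then
\[
\Delta_{ij}(y):=U_N(y+\delta_i)+U_N(y+\delta_j)-U_N(y)-U_N(y+\delta_i+\delta_j)\ \ge\ Q^2V(r+1).
\]

\pf Adding $\delta_i$ changes each of the lengths $d_i,d_{i+1}$ adjacent to the wall $i$ by $(-1)^{i-1}$. (At the ends there is only one such length.) Say that we {\em expand} the wall $i$ when we increase these lengths by one. The four configurations arise from one of them by expanding neither, one, or both of the walls $i,j$. In what follows, the $x_k$ refer to this unexpanded configuration, so $r=x_j-x_i$.

A distance $x_l-x_k$ is affected by both expansions only if $k\le i$ and $l\ge j$. In that case, expanding $i$ increases it by 1 if $k=i$ and by 2 if $k<i$. Expanding $j$ increases it by 1 if $l=j$ and by 2 if $l>j$. The mixed difference of $U_N$ with respect to the two expansions equals $(-1)^{i+j+1}\Delta_{ij}$. Using $T^2-1=(1+T)(T-1)$ and $(T-1)^2\Phi=TV$, we get
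\[
\Delta_{ij}=(LRV)(r+1),
\]
where
\[
L=1-(1+T)\sum_{k<i}(-1)^{i-k-1}T^{x_i-x_k},\qquad
R=1-(1+T)\sum_{l>j}(-1)^{l-j-1}T^{x_l-x_j}.
\]

All the inequalities below are meant for arguments at least 2. An alternating sum with nonnegative nonincreasing terms does not exceed its first term. Hence, for nonnegative nonincreasing $f$, both $Lf$ and $Rf$ are at least $f-(1+T)Tf=Qf$. Taking $f=V$ and $f=QV$, we obtain
\[
RV\ge QV\ge0,\qquad QRV=RQV\ge Q^2V>0 .
\]
These two inequalities show that $RV$ is nonnegative and nonincreasing. Taking $f=RV$, we conclude that $LRV\ge QRV\ge Q^2V$.
\epf

Functions that satisfy an exchange inequality of this kind, and are invariant under adding a constant to $y$, are called L-convex \cite{mur}. In the variables $y_k-y_{k-1}$ they are the multimodular functions of Hajek \cite{haj}. Hajek showed that such functions have a convex interpolation, and used it to prove the optimality of the most regular sequences in a queueing problem. We need a quantitative version of this convexity.

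For admissible real $y$, the vector $\lfloor y+\theta\rfloor$ with components $\lfloor y_k+\theta\rfloor$ is admissible. Put
\[
\widehat U_N(y)=\int_0^1U_N(\lfloor y+\theta\rfloor)\,d\theta .
\]
This function is continuous and agrees with $U_N$ on integer vectors. Let $\chi$ be the linear interpolation of $t^2/2$ between the integers, so that its slope jumps by 1 at each integer. For $h\ge1$ let
\[
\varepsilon(h)=\min\{Q^2V(r):2\le r\le 2h+2\}>0 .
\]

\head{Lemma 2}{(Convex interpolation)}
Take a segment with admissible endpoints. Let $h_{ij}$ be the larger of the values of $x_j-x_i$ at the two endpoints. Then
\[
\widehat U_N(y)-\sum_{i<j}\varepsilon(h_{ij})\,\chi(y_j-y_i)
\]
is convex on this segment. In particular, $\widehat U_N$ is convex.

\pf The integrand has period 1 in $\theta$ and changes only at the points $\theta\equiv-y_k\pmod 1$. So $\widehat U_N$ is affine in each cell cut out by the hyperplanes $y_j-y_i\in\Z$. Inside a cell,
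\[
\partial\widehat U_N/\partial y_i=U_N(z+\delta_i)-U_N(z),
\]
where $z$ is the value of $\lfloor y+\theta\rfloor$ just before its $i$-th component jumps.

Let $y$ cross a single hyperplane in the direction of increasing $y_j-y_i$. Before the crossing, the component $i$ jumps just ahead of the component $j$; afterwards, the order is reversed. The gradient of $\widehat U_N$ therefore changes by $\Delta_{ij}(z)(\delta_j-\delta_i)$, where $z$ is the value preceding both jumps. Rounding at most doubles each $d_k$. So on our segment, and on all segments close enough to it, Lemma 1 gives $\Delta_{ij}(z)\ge\varepsilon(h_{ij})$.

This proves convexity on nearby segments that lie in the interior of the admissible set and cross the hyperplanes one at a time. Such segments are dense, and the claim follows by continuity.
\epf

Up to sign, the differences $\bar y_j-\bar y_i$ are the linear forms
\begin{equation}\label{forms}
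\ell(a,b)=m(a-b)\quad(m\ge1),\qquad\qquad \ell(a,b)=m(a-b)+a\quad(m\in\Z).
\end{equation}
We call the lines on which such a form takes an integer value {\em creases}. They include the lines $a\in\Z$ and $b\in\Z$. Let $u_N$ be the part of $u$ coming from the terms of (\ref{en}) with $l-k\le N$.

\head{Lemma 3}{(Energy per molecule)}
(i) The function $u_N$ is continuous, and affine in each cell cut out by the creases with $|m|\le N$. The supremum norm and the Lipschitz constant of $u-u_N$ are at most $\eta_N=CN^22^{-N/2}$.

\noindent (ii) On $[1,\infty)^2$, the function $u$ is positive, bounded, Lipschitz, convex, and strictly decreasing in each variable. It tends to 0 as $a,b\to\infty$.

\noindent (iii) The function $u$ is not affine on any segment that crosses a crease. At a point of a crease, the set $\partial u$ of subgradients contains a segment parallel to $\nabla\ell$. At a point of two nonparallel creases, $\partial u$ has a nonempty interior.

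\pf Consider a term of (\ref{en}) with $l-k=n$. As in Lemma 2, it is a piecewise affine function of $\bar y_k,\dots,\bar y_l$. This function and its partial derivatives are bounded by $\Phi(n)$. Each of these $\bar y_j$ has a gradient $O(n)$ with respect to $(a,b)$. This gives (i) and the Lipschitz property. The alternating sums in (\ref{en}) give $0<u\le\Phi(\lfloor a\rfloor)+\Phi(\lfloor b\rfloor)$.

Next, $u=\lim(2/N)\widehat U_N(\bar y)$, and $\bar y$ is linear in $(a,b)$. Each form (\ref{forms}) is represented by at least $N/2-O(1)$ pairs $i<j$. Lemma 2 therefore shows that $u$ is convex. It also shows that, for any two forms and any bounded convex subset of the quadrant, the function
\[
u-\varepsilon\chi(\ell_1)-\varepsilon\chi(\ell_2)
\]
is convex on that subset for some $\varepsilon>0$. A Lipschitz convex function has a subgradient at every point, so (iii) follows.

Finally, a bounded convex function on a half-line is nonincreasing, and is eventually constant unless it decreases strictly. The creases $a\in\Z$ and $b\in\Z$ exclude eventual constancy.
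\epf

We can now state the main result. Every state with $\nu>0$ satisfies $\nu\le\min(\rho,1-\rho)$, so it is covered by the theorem.

\head{Theorem 1}{(Two-parameter most homogeneous states)}
Let $V$ satisfy (F), and let $V(1)$ be arbitrary. For all real $a,b\ge1$, the state $P_{a,b}$ is the unique state of least energy among the states with $\rho=a/(a+b)$ and $\nu=1/(a+b)$. Its energy density is
\[
e=\frac{Sa-c+u(a,b)}{a+b}.
\]

\pf First take a state with these densities and with no weight on the empty and the full configuration. Its sequence (\ref{y}) satisfies $\E y=\bar y$. Let $y'$ be an independent copy of $y$. We apply Lemma 2 to the segment from $y$ to $y'$, and then Jensen's inequality:
\begin{equation}\label{jensen}
\E\,U_N(y)\ \ge\ \E\,\widehat U_N\Big(\frac{y+y'}2\Big)+\sum_{0\le i<j\le N}G_{ij}
\ \ge\ \widehat U_N(\bar y)+\sum_{0\le i<j\le N}G_{ij}.
\end{equation}
Here, with $t=y_j-y_i$ and $t'=y'_j-y'_i$,
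\[
G_{ij}=\E\left[\varepsilon(h_{ij})\Big(\frac{\chi(t)+\chi(t')}2-\chi\Big(\frac{t+t'}2\Big)\Big)\right]\ge0 .
\]
Since $G_{i+2,j+2}=G_{ij}$, multiplying (\ref{jensen}) by $2/N$ and letting $N\to\infty$ gives
\[
\overline U\ge u(a,b)+G_{ij}\qquad\text{for every } i<j .
\]
By (\ref{en}), the energy is at least that of $P_{a,b}$.

Suppose that equality holds, so that all $G_{ij}$ vanish. The expression under the expectation is positive when $|t-t'|\ge2$. Hence $y_j-y_i$ takes at most two consecutive values, and it differs from its mean $\bar y_j-\bar y_i$ by less than 1. It follows that $\theta=\max_{0\le k\le N}(y_k-\bar y_k)$ lies in $[0,1)$ and that $y_k=\lfloor\bar y_k+\theta\rfloor$ for $0\le k\le N$.

The vectors $\lfloor\bar y+\theta\rfloor$, $0\le\theta<1$, form a finite increasing chain, along which each component jumps at most once. A probability law on such a chain is determined by the means of the components. These means are $\bar y_k$, so the law of $(y_0,\dots,y_N)$ is the one given by (\ref{ybar}). As $N$ is arbitrary, the state is $P_{a,b}$.

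It remains to consider a state that gives weights $t_0$ and $t_1$ to the empty and the full configuration, with $t_0+t_1>0$. Formula (\ref{en}) still holds, with $\overline U$ computed in the remaining component. That component has the mean lengths $a'=a-t_1/\nu$ and $b'=b-t_0/\nu$. By the first part of the proof and Lemma 3(ii), $\overline U\ge u(a',b')>u(a,b)$.
\epf

The ground-state problem is thus reduced to a minimization over two real variables. The function $u$ is explicit and convex, and it does not depend on $V(1)$ or $\mu$.

\head{Theorem 2}{(Ground-state phase diagram)}
Let $V$ satisfy (F), and let $V(1)$ and $\mu$ be arbitrary.

\noindent (i) Every ground state is either a mixture of the empty and the full state, or one of the states $P_{a,b}$. The state $P_{a,b}$ is a ground state if and only if $(a,b)$ minimizes
\[
\frac{u(a,b)-c+(S-\mu)a}{a+b}
\]
and the minimum does not exceed $\min(0,S-\mu)$.

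\noindent (ii) Either the ground state is unique, or there are exactly two ergodic ground states. In the latter case they are the empty and the full state, or two commensurate states $P_{a,b}$ and $P_{a+1/q,\,b+1/q}$, where $q$ is the denominator of $a-b$.

\noindent (iii) Every $P_{a,b}$ is a ground state for some $V(1)$ and $\mu$. Every commensurate $P_{a,b}$ is the unique ground state in a nonempty open subset of the plane $(V(1),\mu)$.

\pf A state with $\nu=0$ is a mixture of the empty and the full state, so (i) follows from Theorem 1.

For (ii), put $\beta=-\min(e-\mu\rho)$ and $\alpha=\beta+S-\mu$. Comparison with the empty state gives $\beta\ge0$, with equality exactly when it is a ground state. The full state is related to $\alpha$ in the same way. Comparison with $P_{a,b}$ gives
\begin{equation}\label{leg}
u(a,b)+\alpha a+\beta b\ \ge\ c ,
\end{equation}
with equality exactly when $P_{a,b}$ is a ground state. If $\alpha=0$ or $\beta=0$, equality is impossible, because $u$ is strictly decreasing.

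Otherwise, the points of equality form a convex set on which $u$ is affine. By Lemma 3(iii), no segment in this set crosses a crease. The creases $m(a-b)\in\Z$ force $a-b$ to be constant on the set. If this constant is irrational, the creases $m(a-b)+a\in\Z$ occur at a dense set of values of $a$, and the set is a single point. If it equals $p/q$, they occur at $a\in\Z/q$. The set then lies in a segment joining two neighboring commensurate points, and the states on this segment are the mixtures of its two end states. This proves (ii).

For (iii), fix $(a,b)$ and take $(-\alpha,-\beta)\in\partial u(a,b)$. Then $\alpha,\beta\ge0$, since $u$ is bounded. Choose $V(1)$ and $\mu$ so that
\begin{equation}\label{dual}
c=u(a,b)+\alpha a+\beta b,\qquad \mu=S-\alpha+\beta .
\end{equation}
Then (\ref{leg}) holds in the whole quadrant, with equality at $(a,b)$. By Theorem 1, $e-\mu\rho\ge-\beta$ for all states, and $P_{a,b}$ attains this bound.

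A commensurate point lies on the crease $q(a-b)=p$. It also lies on a crease $m(a-b)+a\in\Z$, because $mp\equiv-qa\pmod q$ has a solution. These creases are not parallel, so $\partial u(a,b)$ has a nonempty interior. For subgradients in this interior, $\alpha,\beta>0$ and equality in (\ref{leg}) holds only at $(a,b)$. Finally, the affine map $(\alpha,\beta)\mapsto(V(1),\mu)$ defined by (\ref{dual}) is invertible, since $a+b\ne0$.
\epf

By a {\em plateau} we mean a maximal open interval of chemical potentials on which the ground-state density is constant.

\head{Corollary}{(Complete devil's staircase for every coupling)}
Let $V$ satisfy (F). For every value of $V(1)$, the plateaus of rational density cover the $\mu$-axis up to a set of Hausdorff dimension zero. If $\sum_{r\ge1}rV(r)>0$, there are infinitely many plateaus. Otherwise, the density jumps from 0 to 1 at $\mu=S$.

\pf For a given rational number, the values of $\mu$ at which it is the density of a ground state form a closed interval, possibly empty. The interior of this interval lies in a plateau, and there are countably many endpoints. So it suffices to consider those $\mu$ at which some $P_{a,b}$ with irrational $a/b$ is a ground state. By taking a countable union, we may assume that $a,b<M$ for a fixed $M$.

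The creases with $|m|\le N$ divide this square into $O(N^4)$ open cells, open edges and vertices. The vertices have rational coordinates, and the creases through the origin have rational slopes. Hence $z=(a,b)$ lies in an open cell, or in an open edge on a line $\ell=n$ with $n\ne0$. On this cell or edge, $u_N$ agrees with an affine function $A$. Put $\xi=(\alpha,\beta)$, and recall that $u+\xi\cdot z$ attains its minimum $c$ at $z$.

In the case of a cell, Lemma 3(i) gives $|\xi+\nabla A|\le\eta_N$. In the case of an edge with a unit tangent $\tau$, it gives
\[
|(\xi+\nabla A)\cdot\tau|\le\eta_N,\qquad |A(z)+\xi\cdot z-c|\le\eta_N .
\]
Let $z_0$ be the point of the line $\ell=n$ nearest to the origin. The last two inequalities imply
\[
|A(z_0)+\xi\cdot z_0-c|\le(1+2M)\eta_N .
\]
Now $z_0$ is orthogonal to $\tau$, $|z_0|=|n|/|\nabla\ell|\ge1/(3N)$, and $c$ is fixed. So in both cases the cell or edge determines $\xi$, and with it $\mu=S-\alpha+\beta$, up to an error $O(N\eta_N)$. For every $N$, our set of chemical potentials is thus covered by $O(N^4)$ intervals of length $O(N^32^{-N/2})$. Its Hausdorff dimension is zero.

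If $c\le0$, then equality in (\ref{leg}) is impossible, since $u>0$. Only the empty and the full state compete, and they coexist at $\mu=S$.

If $c>0$, let $\mu_0$ be the largest chemical potential at which the empty state is a ground state. There $\beta=0$, so no $P_{a,b}$ is a ground state. Also $\alpha>0$, by (\ref{leg}) and $\inf u=0$. Thus the empty state is the only ground state at $\mu_0$. Limits of ground states are ground states, so the density is positive for $\mu>\mu_0$ and tends to zero as $\mu\downarrow\mu_0$. Since the plateaus are dense, there are infinitely many of them.
\epf

For convex interactions, the staircase is continuous and all its plateaus are periodic. Here both properties can fail, for every tail satisfying (F).

\head{Example 3}{}
The state $P_{3/2,\,5/2}$ is a mixture of the periodic states $[\bullet\circ\circ]$ and $[\bullet\bullet\circ\circ\circ]$. The point $(3/2,5/2)$ lies on the crease $a-b=-1$. By Lemma 3(iii), the vector $(\alpha,\beta)$ in (\ref{dual}) can be moved in the direction $(1,-1)$, and this changes $c$. So for a whole interval of values of $V(1)$, the density jumps from $1/3$ to $2/5$.

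Now let $a\in(1,2)$ be irrational and $b=2a$. Formula (\ref{ybar}) gives $d_{2i}=d_{2i-1}+d_{2i+1}$. Hence $P_{a,2a}$ is a quasiperiodic concatenation of the words $\circ\bullet\circ$ and $\circ\circ\bullet\bullet\circ\circ$, and its density is $1/3$. The point $(a,2a)$ lies on the crease $2a-b=0$. Moving $(\alpha,\beta)$ in the direction $(2,-1)$ changes $\mu$ but not $c$. So for a suitable $V(1)$, this nonperiodic state is a ground state on a whole interval of chemical potentials. By Theorem 2(ii), it is the only one there.

\medskip
Example 2 shows that Theorem 1 cannot be extended to power laws. The 2-molecule theorem of \cite{jm1,jm2} does allow such tails, and we complete the picture by weakening its hypothesis. Condition (F) is no longer assumed.

\head{Theorem 3}{(2-molecule ground states for general convex tails)}
Let $V$ be summable, and positive and strictly convex from distance 2 on. Suppose that
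\begin{equation}\label{dim}
V(1)\le0,\qquad V(1)+2V(2)\ \ge\ 3V(3)+8V(4)-7V(5).
\end{equation}
Then for $0<\rho\le1/2$ the unique ground state at the density $\rho$ is $P_{2,b}$, with $b=2(1-\rho)/\rho$.

\medskip
The right-hand side of the second inequality is less than $7W$, so (\ref{dim}) improves the condition $2V(2)\ge7W$ obtained in \cite{jm2} for $V(1)=0$. The coefficient 3 cannot be lowered. Indeed, if $V(r)$ is negligible for $r\ge4$, then $P_{3,3}$ has a lower energy than $P_{2,2}$ whenever $V(1)+2V(2)<3V(3)$.

For negative $V(1)$, the arXiv version of \cite{jm1} prints the condition $2V(2)\ge7W+V(1)$. The sign of $V(1)$ there should be reversed, as the values $V(1)=-9/2$, $V(2)=5$, $V(3)=2$ show. The corrected condition again implies (\ref{dim}). The regrouping of particles in the proof below is the one introduced in \cite{jm2}, with a shorter estimate.

\pf Let $\widetilde V$ equal $V$ for $r\ge4$, and let $\widetilde V(r)=V(4)+(4-r)(V(4)-V(5))$ for $r=1,2,3$. This function is positive, decreasing and convex. With $n_r=\langle s_0s_r\rangle$, we have $e=e_1+e_2$, where
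\[
e_1=v_1n_1+v_2n_2+v_3n_3,\qquad
e_2=\sum_{r\ge1}\widetilde V(r)n_r-\widetilde V(1)(n_1-n_2),
\]
and
\[
v_1=V(1),\qquad v_2=V(2)-7V(4)+5V(5),\qquad v_3=V(3)-2V(4)+V(5)>0 .
\]
We show that $P_{2,b}$ minimizes $e_1$ and is the only minimizer of $e_2$.

Write
\[
2e_1=-v_1(n_2-2n_1)+v_3(3n_2+2n_3)+(v_1+2v_2-3v_3)\,n_2 .
\]
By (\ref{dim}), the three coefficients are nonnegative. Moreover,
\[
n_2-2n_1\ge-\rho,\qquad 3n_2+2n_3\ge\max(0,5\rho-2),\qquad n_2\ge0 .
\]
The first bound follows from $s_0s_2+s_1\ge s_0s_1+s_1s_2$. For the second, note that in the pentagon of sites $0,2,4,6,3$ the number of edges with both ends occupied is at least the number of particles minus 2. All three bounds are equalities for $P_{2,b}$, which has $n_1=\rho/2$, $n_2=0$ and $n_3=\max(0,5\rho/2-1)$.

To estimate $e_2$, divide each molecule, starting from the left, into {\em bound pairs} of adjacent particles and at most one {\em single} particle. For the full configuration, choose one of the two divisions into pairs at random. In an $n$-molecule with $n\ge2$, at most $n-2$ adjacent pairs are not bound, and $n-2$ pairs are at distance 2. Hence $e_2\ge\widetilde e$, where $\widetilde e$ is the energy density of $\widetilde V$ with the bound pairs omitted. Equality holds for $P_{2,b}$.

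If singles are present, match consecutive singles into couples, choosing one of the two alternating matchings at random. Suppose that a couple $A<A'$ encloses the bound pairs $\{w_j,w_j+1\}$, $1\le j\le k$. Regroup these $2k+2$ particles into $k+1$ pairs of consecutive particles. All particles are now paired. Replace each pair $p_i<q_i$ by a bound pair $\{z_i,z_i+1\}$, where
\[
z_i=\lfloor t_i+\theta\rfloor,\qquad t_i=(p_i+q_i-1)/2 ,
\]
with one uniform $\theta\in[0,1)$ for all pairs. The new pairs do not overlap, and we obtain a state of the same density.

Interpolate $\widetilde V$ linearly and put $K(r)=\widetilde V(r-1)+2\widetilde V(r)+\widetilde V(r+1)$. The mean interaction of the new pairs $i<j$ is $K(t_j-t_i)$. Suppose first that they do not come from the same couple. Their old interaction was
\[
\sum_{\pm,\pm}\widetilde V\big(t_j-t_i\pm\tfrac12(q_i-p_i)\pm\tfrac12(q_j-p_j)\big),
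\]
which by convexity is at least $K(t_j-t_i)$.

For the pairs coming from one couple, put $w_0=A-1$ and $w_{k+1}=A'$. Then $t_i=(w_i+w_{i+1})/2$ for $0\le i\le k$, and convexity gives
\[
\sum_{0\le i<j\le k}K(t_j-t_i)\le\sum_{1\le i<j\le k}K(w_j-w_i)
+\frac12\sum_{j=1}^k\big[K(w_j-w_0)+K(w_{k+1}-w_j)\big].
\]
Since $\frac12K(r+1)\le\widetilde V(r)+\widetilde V(r+1)$, the last term is at most the old interaction of $A$ and $A'$ with the enclosed pairs. So each couple gains at least $\widetilde V(A'-A)>0$. Thus $\widetilde e$ decreases strictly whenever singles have positive density.

We are left with bound pairs of density $\rho/2$ interacting through $K$, and Hubbard's argument applies. The mean distance between $j$-th neighboring pairs is $2j/\rho\ge4$, or smaller if the empty configuration has positive weight. The function $K$ is convex and strictly decreasing, and its slope jumps at every integer $r\ge4$. By Jensen's inequality,
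\[
\widetilde e\ge\frac\rho2\sum_{j\ge1}K(2j/\rho).
\]
Equality holds only if the empty configuration has no weight and each of these distances differs from its mean by less than 1. As in the proof of Theorem 1, this characterizes $P_{2,b}$, which attains the bound.
\epf

In summary, for tails satisfying (F) we have found all ground states, for every nearest-neighbor energy and every chemical potential. They form one universal family, labelled by the mean lengths of molecules and gaps. In Ising language, this answers for such tails the question about the magnetic field raised in \cite{gll1}. Ground states that need a second parameter besides the rotation number have been met before in exactly solvable Frenkel--Kontorova chains \cite{aav,gsu}.

The results carry over to the adsorption models mentioned at the beginning. Suppose that the rows and the columns of the square lattice both carry the interaction $V$. At a given density, neither contribution to the energy can be lower than the one-dimensional minimum. The oblique arrangement $s_{(i,j)}=s_{i-j}$ of \cite{jm1}, built from a one-dimensional ground state, attains both bounds. Every phase of Theorem 2 therefore yields a two-dimensional ground state made of diagonal stripes.

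Two questions remain open. For power-law tails, Example 2 shows that the family $P_{a,b}$ does not describe all phases with molecules of two sizes, and we do not know what replaces it. We also do not know which of the stripe phases survive at low positive temperatures.

\begin{thebibliography}{99}
\bibitem{jm1} J. J\c{e}drzejewski and J. Mi\c{e}kisz, Europhys. Lett. {\bf 50}, 307 (2000); arXiv:cond-mat/9904226.
\bibitem{lan1} Z. Lan, J. Min\'a\v{r}, E. Levi, W. Li and I. Lesanovsky, Phys. Rev. Lett. {\bf 115}, 203001 (2015); arXiv:1504.07934.
\bibitem{gll1} A. Giuliani, J. L. Lebowitz and E. H. Lieb, Phys. Rev. B {\bf 74}, 064420 (2006); arXiv:cond-mat/0604668.
\bibitem{hub} J. Hubbard, Phys. Rev. B {\bf 17}, 494 (1978).
\bibitem{pu} V. L. Pokrovsky and G. V. Uimin, J. Phys. C {\bf 11}, 3535 (1978).
\bibitem{bb} P. Bak and R. Bruinsma, Phys. Rev. Lett. {\bf 49}, 249 (1982).
\bibitem{aub} S. Aubry, J. Phys. C {\bf 16}, 2497 (1983).
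\bibitem{sx} T. Shi and J. Xue, arXiv:2611.02429.
\bibitem{jm2} J. J\c{e}drzejewski and J. Mi\c{e}kisz, J. Stat. Phys. {\bf 98}, 589 (2000); arXiv:cond-mat/9903163.
\bibitem{lan2} Z. Lan, I. Lesanovsky and W. Li, Phys. Rev. B {\bf 97}, 075117 (2018); arXiv:1707.07931.
\bibitem{gll2} A. Giuliani, J. L. Lebowitz and E. H. Lieb, Phys. Rev. B {\bf 80}, 134420 (2009); arXiv:0905.3758.
\bibitem{mur} K. Murota, {\em Discrete Convex Analysis} (SIAM, Philadelphia, 2003).
\bibitem{haj} B. Hajek, Math. Oper. Res. {\bf 10}, 543 (1985).
\bibitem{aav} S. Aubry, F. Axel and F. Vallet, J. Phys. C {\bf 18}, 753 (1985).
\bibitem{gsu} R. B. Griffiths, H. J. Schellnhuber and H. Urbschat, Phys. Rev. Lett. {\bf 65}, 2551 (1990).
\end{thebibliography}

\end{document}
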